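\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Exact Limits on the Stability of a Rotonized Dipolar Bose Gas in a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which stationary states of a quasi-one-dimensional dipolar Bose-Einstein condensate (dBEC) in an axial lattice are dynamically stable, assuming neither that the lattice is weak nor that the state shares its period. Over an explicit range of densities we prove an inequality that bounds the density contrast of every stable mean-field state by the roton gap $\Delta$ of the uniform gas. It follows that no periodic potential, of any shape or depth, can stabilize a roton-unstable gas. For small $\Delta$ we prove that there is at most one stable state, and we obtain the critical lattice depth asymptotically exactly, line shapes included. Four dips survive as $\Delta\to0$. They lie at $1/2$, $1$, $2$ and $3$ roton wavelengths, where the critical depth scales as $\Delta^2$, $\Delta^3$, $\Delta^{3/2}$ and $\Delta$.
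\end{abstract}
\maketitle

Confined dipolar Bose-Einstein condensates (dBECs) can develop a roton, a minimum of the dispersion $\omega(k)$ at finite momentum \cite{Santos2003,Giovanazzi2004}. This mode has now been observed, first through its unstable growth \cite{Chomaz2018} and then by Bragg spectroscopy \cite{Petter2019}. A soft roton makes the gas very sensitive to a static lattice, and the linear response to such a lattice can be used to locate the roton and estimate its energy \cite{JonaLasinio2013,Bisset2019}. Once the gap $\Delta=\omega(k_{\rm rot})$ closes, quantum fluctuations can support a supersolid \cite{Blakie2020,Ilg2023}. Without them, a numerical search in the quasi-two-dimensional gas found every density wave it examined to be unstable \cite{Komineas2007}.

Corson, Wilson and Bohn proposed to measure the roton through the lattice depth at which the gas becomes unstable \cite{Corson2013a}. For a quasi-one-dimensional (q1D) dBEC, their simulations show dips in this critical depth at the lattice periods $\lambda_{\rm L}=\lambda_{\rm rot}/2$, $\lambda_{\rm rot}$ and $2\lambda_{\rm rot}$. They accounted for these positions by perturbation theory, and later treated planar gases \cite{Corson2013b}. That analysis does not give the critical depth itself. More fundamentally, no expansion about the uniform gas can decide whether a stable condensate \emph{exists} at a given depth, since a strongly modulated or period-multiplied state might take over. The rigorous stability results of Ref.~\cite{Curtis2012} for nonlocal interactions in a lattice concern one family of explicit solutions, and do not settle this question.

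In this Letter we settle it for the model of Ref.~\cite{Corson2013a}. Our main tool is a nonperturbative inequality which shows that strongly modulated states are never stable. From it we deduce that, for a soft roton, the stable state is unique among states of all periods. We then calculate the depth at which this state is lost, which is therefore the threshold for the existence of any stable state.

The gas occupies an infinite tube with transverse trap frequency $\omega_t$ and mean line density $n_{1D}$, and is polarized perpendicular to the axis. In oscillator units and in the single-mode approximation,
\begin{equation}\label{GP}
\mu\psi=-\tfrac12\psi''+(U+v*n)\psi,\qquad n=\psi^2,\qquad \langle n\rangle=1 .
\end{equation}
Angle brackets denote spatial averages, and inner products and norms $\|\cdot\|_p$ are averaged in the same way. The convolution acts in momentum space as multiplication by
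\begin{equation}\label{v}
v(k)=2n_{1D}(a_s-a_{dd})+\tfrac32 n_{1D}a_{dd}\int_0^\infty\frac{t\,e^{-t/2}}{t+k^2}\,dt ,
\end{equation}
with scattering length $a_s$ and dipole length $a_{dd}$. This is $n_{1D}$ times Eq.~(3) of Ref.~\cite{Corson2013a}. To see this, insert $\xi e^{\xi^2}{\rm erfc}\,\xi=\frac2\pi\int_0^\infty e^{-\zeta^2}\xi^2(\xi^2+\zeta^2)^{-1}d\zeta$ there and use polar coordinates. The potential $U$ is bounded and periodic. By a \emph{state} we mean a positive solution of Eq.~\eqref{GP} whose period is any multiple of that of $U$. The optical lattice is $s\cos^2(k_{\rm L}x/2)$, which we write, dropping a constant, as $U=h\cos k_{\rm L}x$ with $h=s/2$.

A state is stable if its Bogoliubov frequencies are real at every quasimomentum. Their squares are the eigenvalues of $L_-L_+$, where $L_-=-\frac12\partial_x^2+U+v*n-\mu$ and $L_+\phi=L_-\phi+2\psi\,v*(\psi\phi)$. Equation~\eqref{GP} gives $\langle\psi f,L_-\psi f\rangle=\frac12\langle n|f'|^2\rangle$. Thus $L_-$ is positive definite away from zero quasimomentum, and there the squared frequencies are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$. Including zero quasimomentum by continuity, we find that stability is equivalent to
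\begin{equation}\label{Q}
Q[f]\equiv\tfrac12\langle\psi f,L_+\psi f\rangle=\tfrac14\langle n|f'|^2\rangle+\langle nf,v*(nf)\rangle\ge0
\end{equation}
for all Bloch functions $f$. We call a state \emph{strictly stable} if $Q[f]/\|nf\|_2^2$ has a positive lower bound, and \emph{marginal} if it is stable but not strictly so.

The uniform gas has $\omega^2=k^2D(k)$, where $D(k)=k^2/4+v(k)$. As a function of $k^2$, $D$ is strictly convex, and its slope runs from $-\infty$ to $1/4$. It therefore has a single minimum $\delta=D(q)$, at the wave number $q$ for which
\begin{equation}\label{P}
dP(t)=6n_{1D}a_{dd}\,\frac{t\,e^{-t/2}}{(t+q^2)^2}\,dt
\end{equation}
has total weight one. Note that $q$ increases with $n_{1D}a_{dd}$, while $a_s$ tunes $\delta$ at fixed $q$. The uniform gas is stable for $\delta\ge0$. For small $\delta$ one has $k_{\rm rot}=q+O(\delta)$ and $\Delta^2=q^2\delta+O(\delta^2)$. We define
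\begin{equation}\label{gamma}
\frac1{r^2}=\frac{e^{-q^2/2}}{E_1(q^2/2)}-\frac{q^2}2,\qquad
\gamma=\begin{cases}\dfrac{1+r^2}{4}-\dfrac{r^4}{16(r-1)},& r\le2,\\[2mm] 1/4,& r\ge2,\end{cases}
\end{equation}
where $E_1$ is the exponential integral. Until further notice we fix a density with $n_{1D}a_{dd}\le0.63$, for which we show below that $\gamma>0.03$. The examples of Ref.~\cite{Corson2013a} correspond to $n_{1D}a_{dd}\approx0.3$.

We shall prove three statements.

i) \emph{In a periodic potential of any shape and depth, the contrast $C=\|n-1\|_2$ of every stable state obeys}
\begin{equation}\label{contrast}
(\gamma q^2-\delta)\,C^2\le\delta .
\end{equation}
\emph{In particular, no stable state exists for $\delta<0$. If $\delta\le\gamma q^2/3$, a stable state in the optical lattice requires}
\begin{equation}\label{ceiling}
s\le\big(4k_{\rm L}^2+20\sup|v|\big)\sqrt{\frac{\delta}{\gamma q^2-\delta}} .
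\end{equation}

ii) \emph{For every $k_{\max}$ there is a $\delta_0>0$ such that, for $0<\delta<\delta_0$, $k_{\rm L}\le k_{\max}$ and any depth $s$, the optical lattice has at most one stable state. This state is even and has the period of the lattice.}

iii) \emph{Let $s_-$ be the depth at which the branch issuing from the uniform gas first ceases to be strictly stable. Let $s_+\ge s_-$ be the supremum of the depths at which any stable state exists. If $\delta\to0^+$ and $k_{\rm L}\to k_*>0$, at any relative rate, then $s_\pm/s_c\to1$, with $s_c$ given by Eqs.~\eqref{back}--\eqref{sub}.}

The coefficients in $s_c$, including all values of $D$, are evaluated at $\delta=0$. They are $c=D''(q)/2$ and
\begin{gather}
\sigma(K)=\sum_\pm\frac{\alpha_\pm^2}{D(q\pm K)}-\frac{q^2+K^2}{8},\qquad
\alpha_\pm=\frac{q^2+K^2\pm qK}{8},\label{sigma}\\
\beta=\frac{9q^4}{128D(2q)}-\frac{q^2}8,\qquad \beta_0=\frac{q^4}{64D(0)},\qquad \tau=\beta+\beta_0,\\
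f_2=\frac{3q^2}{64},\qquad f_3=\frac{q^2}{72}\left[\frac{7q^2}{48D(2q/3)}-1\right].
\end{gather}
All of them are positive, and $\sigma(q)=\beta+\tau$. If $k_*$ is none of $2q$, $q$, $q/2$, $q/3$, the critical depth lies on the background
\begin{equation}\label{back}
s_c=2D(k_*)\sqrt{\delta/\sigma(k_*)} .
\end{equation}
For $k_*=2q$, with detuning $y=c(k_{\rm L}/2-q)^2$, it is
\begin{equation}\label{half}
s_c=\frac{16D(2q)}{3q^2}\times\begin{cases}\delta+y,&y\le\delta,\\ 2\sqrt{\delta y},&y\ge\delta.\end{cases}
\end{equation}
The other three dips are governed by one function. Put $\Phi(g,y)=g-y$ for $g\ge2y$ and $\Phi(g,y)=g^2/4y$ for $g<2y$, and define
\begin{equation}\label{F}
F(w,y)=B_*\,(w+y-\beta B_*^2),\qquad\text{where}\quad \sigma(q)B_*^2+\Phi(\tau B_*^2,y)=w,\quad B_*\ge0 .
\end{equation}
For $k_*=q/m$, with $y=c(mk_{\rm L}-q)^2$, we then have
\begin{equation}\label{sub}
s_c=\begin{cases}2F(\delta,y),&m=1,\\ 2D(q/m)\,a_c,&m=2,3,\end{cases}
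\qquad f_ma_c^m=F\big(\delta-\sigma(q/m)a_c^2,\,y\big),
\end{equation}
where $a_c$ is the unique positive root. Each line shape is lowest at $y=0$. To leading order in $\delta$, the four minima are
\begin{equation}\label{minima}
\begin{aligned}
s_c(2q)&=\frac{16D(2q)}{3q^2}\,\delta &&\propto\Delta^2,\\
s_c(q)&=4\tau\left(\frac{\delta}{3\beta+2\beta_0}\right)^{3/2} &&\propto\Delta^3,\\
s_c(q/2)&=\frac{16D(q/2)}{q}\sqrt{\frac{s_c(q)}6} &&\propto\Delta^{3/2},\\
s_c(q/3)&=2D(q/3)\sqrt{\frac{\delta}{\sigma(q/3)+(3\beta+2\beta_0)(f_3/2\tau)^{2/3}}} &&\propto\Delta .
\end{aligned}
\end{equation}
The three dips found in Ref.~\cite{Corson2013a} thus become arbitrarily deep relative to the background. A fourth, at $3\lambda_{\rm rot}$, keeps a finite relative depth. Every higher subharmonic fades into the background.

The origin of statement i) is the form of Eq.~\eqref{v}, a contact term plus a positive superposition of simple poles in $k^2$. Subtracting the value at $q$ and using Eq.~\eqref{P} gives
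\begin{equation}\label{Dexact}
D(k)=\delta+\frac{(k^2-q^2)^2}{4}\int\frac{dP(t)}{t+k^2}.
\end{equation}
Define $z$ by $1/(zq^2)=\int dP/t$. Since $1/(t+k^2)$ is a concave function of $1/t$, Jensen's inequality bounds the integral in Eq.~\eqref{Dexact} by $1/(zq^2+k^2)$. Hence
\begin{equation}\label{pole}
D(k)\le\delta+\frac{(k^2-q^2)^2}{4(zq^2+k^2)},\qquad
v(k)\le\delta+\frac{q^2}4\left[\frac{(1+z)^2}{z+k^2/q^2}-2-z\right].
\end{equation}
An integration by parts shows that $1/(1+z)$ is the mean of $t/2$ with weight $e^{-t/2}/(t+q^2)$, which is the quantity $1/r^2$ of Eq.~\eqref{gamma}. With $Z=r^2+K^2/q^2$ we have
\[
\frac12\sum_\pm\frac1{z+(1\pm K/q)^2}=\frac1{Z+4r^2/Z-4}.
\]
The maximum over $Z\ge r^2$ is $1/[4(r-1)]$ for $r\le2$ and $1/r^2$ for $r\ge2$. Therefore
\begin{equation}\label{key}
\bar v(K)\equiv\tfrac12\left[v(q+K)+v(q-K)\right]\le\delta-\gamma q^2\qquad\text{for all }K .
\end{equation}

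We can now check the sign of $\gamma$. The mean $1/r^2$ increases with $q$, because its derivative with respect to $q^2$ is minus the covariance of $t/2$ and $1/(t+q^2)$. At $q^2=3/2$, the tabulated value $E_1(3/4)=0.34034$ gives $n_{1D}a_{dd}\approx0.639$ and $r^2\approx1.568$. In our density range, then, $r>5/4$ and $z>9/16$. For $r\le2$ we have $d\gamma/dr=r(2-r)(3r^2-6r+4)/[16(r-1)^2]\ge0$. So $\gamma$ is at least its value at $r=5/4$, which exceeds $0.03$.

Equation~\eqref{key} says that the two sidebands of a soft roton are on average attractive, whatever modulation creates them. To use this, insert the Feynman-type trial function $f=e^{iqx}$ \cite{Feynman1954} in Eq.~\eqref{Q}. The Fourier coefficients of the density obey $n_0=1$ and $|n_K|=|n_{-K}|$, so that exactly
\begin{equation}
0\le Q[e^{iqx}]=\delta+\sum_{K\ne0}|n_K|^2\,\bar v(K)\le\delta-(\gamma q^2-\delta)C^2 .
\end{equation}
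This is Eq.~\eqref{contrast}. The potential has not entered the argument.

To convert contrast into depth, write $\rho=n-1$, $\varphi=\psi/\langle\psi\rangle$ and $b_j=\langle\varphi\cos jk_{\rm L}x\rangle$. H\"older's inequality $1\le\langle\psi\rangle^2\langle\psi^4\rangle$ gives $\|\varphi-1\|_2\le C$, and so $b_1^2+b_2^2\le C^2/2$. Averaging Eq.~\eqref{GP} against $\cos k_{\rm L}x-b_1$ eliminates $\mu$:
\begin{equation}
h\left(\tfrac12+\tfrac12b_2-b_1^2\right)=-\tfrac12k_{\rm L}^2b_1-\big\langle\varphi\,(\cos k_{\rm L}x-b_1)\,v*\rho\big\rangle .
\end{equation}
For $\delta\le\gamma q^2/3$ we have $C^2\le1/2$, and the bracket on the left is at least $7/16-C^2/2\ge3/16$. The right side is at most $C\,[k_{\rm L}^2/\sqrt8+(3/2)^{3/2}\sup|v|]$. This proves Eq.~\eqref{ceiling}. The plain average of Eq.~\eqref{GP} gives $\mu=v(0)+hb_1+\langle\varphi\,v*\rho\rangle$. With $\epsilon=\sqrt\delta$, every stable state with $k_{\rm L}\le k_{\max}$ therefore has
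\begin{equation}\label{apriori}
C,\quad h,\quad \mu-v(0)\;=\;O(\epsilon).
\end{equation}

We turn to statement ii). All estimates in its proof are uniform in the period of the state, and $o(1)$ refers to $\delta\to0$. We must first exclude large but rare defects, which Eq.~\eqref{apriori} would allow. In real space, $v$ is a contact term plus an integrable kernel $W\ge0$, which is a superposition of the functions $e^{-\sqrt t|x|}/2\sqrt t$. Its first moment $\int|x|W\propto\int t^{-1/2}e^{-t/2}dt$ is finite.

Take the window $\chi=[1+(x-x_0)^2/\ell^2]^{-1/2}$, which satisfies $|\chi(x)/\chi(x')-1|\le|x-x'|/\ell$. Then $v*(\chi e^{ikx})=v(k)\chi e^{ikx}+O(\chi/\ell)$, and the operator $\chi v\chi^{-1}-v$ has norm $O(1/\ell)$ on $L^2(\mathbb R)$. Let $\bar\rho$ and $X^2$ be the averages of $\rho$ and $\rho^2$ with weight $\chi^2$. By Bloch decomposition, $L_-\ge0$ and $Q\ge0$ also hold for localized functions. We apply the former to $\chi$ and the latter to $f=\chi e^{iqx}$, and obtain
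\begin{align}
0&\le v(0)\bar\rho+O(\epsilon+\ell^{-2}+X/\ell),\label{loc1}\\
0&\le\delta-(q^2/4-2\delta)\bar\rho-(\gamma q^2-\delta)X^2+O(\ell^{-2}+X/\ell).\label{loc2}
\end{align}
For Eq.~\eqref{loc2} we split $n\chi=\chi+\rho\chi$. The term quadratic in $\rho\chi$ is bounded by Eq.~\eqref{key}, and the term without $\rho$ is evaluated using $\bar v(K)=v(q)+O(K^2)$.

Since $v(0)=\delta+q^2/4z>0$, we may eliminate $\bar\rho$ to get $X^2=O(\epsilon+\ell^{-2})$. The choice $\ell=\epsilon^{-1/2}$ then gives $\int\chi^2\rho^2=O(\epsilon^{1/2})$ for every $x_0$. Hence $\rho$, $\psi-1$ and $v*\rho$ are $o(1)$ in $L^2$ on every unit interval, and by Eq.~\eqref{GP} $\psi''$ is $o(1)$ in $L^1$ there. It follows that $\psi-1$ and $\psi'$ are $o(1)$ uniformly in $x$.

Now let $n_1$ and $n_2$ be stable states in the same lattice, and average over a common period. Put $\theta=\ln(n_1/n_2)$, $S=(n_1+n_2)/2$ and $\nu=n_1-n_2=2S\tanh(\theta/2)$. Dividing each Eq.~\eqref{GP} by its $\psi$ and subtracting gives
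\begin{equation}\label{theta}
-\tfrac14\theta''-\tfrac14\left(\psi_1'/\psi_1+\psi_2'/\psi_2\right)\theta'+v*\nu=\mu_1-\mu_2 .
\end{equation}
Averaging against $\nu$, as in the uniqueness argument of Brezis and Oswald \cite{Brezis1986}, yields $\frac14\langle S\theta'^2\rangle+\langle\nu,v*\nu\rangle=0$. This alone is inconclusive, because $v$ changes sign. We therefore also evaluate $Q[\theta]\ge0$ in both states, take the mean, and subtract the identity. The gradient terms cancel, leaving
\begin{equation}\label{E}
\begin{aligned}
0&\le\langle S\theta-\nu,\,v*(S\theta+\nu)\rangle+\tfrac14\langle\nu\theta,\,v*(\nu\theta)\rangle\\
&=\tfrac16\langle\theta^3,v*\theta\rangle+\tfrac14\langle\theta^2,v*\theta^2\rangle+o(\|\theta\|_4^4).
\end{aligned}
\end{equation}
The second line uses $S\theta-\nu=[1+o(1)]\theta^3/12$ and the boundedness of $v$ on every $L^p$.

To evaluate Eq.~\eqref{E} we show that $\theta$ is a roton wave packet. From $\langle\nu\rangle=0$ we get $\langle\theta\rangle=o(\|\theta\|_4)$. The average of Eq.~\eqref{theta} then gives $\mu_1-\mu_2=o(\|\theta\|_4+\|\theta'\|_4)$. Together with the interpolation bound $\|\theta'\|_4\le{\rm const}\,(\|\theta\|_4+\|\theta''\|_4)$, Eq.~\eqref{theta} implies $\|\theta'\|_4=O(\|\theta\|_4)$ and hence $\|D(-i\partial_x)\theta\|_4=o(\|\theta\|_4)$.

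Fix a small $\eta$, and let $\Pi(k)$ be a smooth even cutoff, equal to one near $\pm q$ and supported within $\eta$ of these points. The function $(1-\Pi)/D$ is bounded in $H^1(\mathbb R)$ uniformly in $\delta$, so its kernel is bounded in $L^1$. Thus $\theta=\theta_0+o(\|\theta\|_4)$ in $L^4$, where $\theta_0=\Pi\theta={\rm Re}(Ae^{iqx})$ and $A$ contains only wave numbers up to $\eta$.

Bernstein's inequality $\|A'\|_4\le\eta\|A\|_4$ and the first moment of $W$ give $\|v*\theta_0-v(q)\theta_0\|_4=O(\eta)\|A\|_4$. Moreover $\langle\theta_0^4\rangle=\frac38\langle|A|^4\rangle$, $\theta_0^2=\frac12|A|^2+\frac12{\rm Re}(A^2e^{2iqx})$ and $v(k)\le v(0)$. Equation~\eqref{E} therefore implies
\begin{equation}
0\le\tfrac1{32}\left[2v(q)+2v(0)+v(2q)+O(\eta)+o(1)\right]\langle|A|^4\rangle .
\end{equation}
By Eq.~\eqref{pole}, however,
\[
2v(q)+2v(0)+v(2q)\le5\delta-\frac{q^2(2z-1)(3z+8)}{4z(z+4)} ,
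\]
and $z>1/2$. Taking first $\eta$ and then $\delta$ small forces $A=0$, and so $\theta=0$. This proves uniqueness. Applying it to $n(x)$, $n(-x)$ and $n(x+\lambda_{\rm L})$ completes statement ii).

Statements i) and ii) justify the use of perturbation theory for \emph{every} stable state, and we now use it to prove iii). The calculation follows the amplitude-equation treatment of spatially forced patterns \cite{Coullet1986,Kamphuis2025}. We know that $\rho=\sum_{j\ge1}A_j\cos jk_{\rm L}x$. Equations~\eqref{GP} and \eqref{apriori} show that $\rho=O(\epsilon)$ in $H^2$ over one cell.

A state is a critical point of $\langle n'^2/8n+\frac12n\,v*n+Un\rangle$ at fixed $\langle n\rangle$, and $Q[f]$ is the second variation of this energy in the direction $nf$. The first variation, as an element of $L^2$, and the second, as a form on $H^1$, are analytic in $\rho\in H^2$. In momentum space the quadratic vertex is $D$. Expanding $1/n$ gives the cubic and quartic vertices
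\begin{equation}
T_3=-\tfrac18\left(k_1^2+k_2^2+k_3^2\right),\qquad T_4=\tfrac14\left(k_1^2+k_2^2+k_3^2+k_4^2\right),\qquad \textstyle\sum_ik_i=0 .
\end{equation}

If $mk_*=q$ for an integer $m$, put $B=A_m$; otherwise put $B=0$. Put $a=A_1$, except that $a=0$ when $m=1$. For all $j\neq m$, $D(jk_{\rm L})/j^2$ is bounded away from zero. Consider the harmonics that are not multiples of $m$, or all harmonics if there is no $m$. Their nonlinear sources are $O(\epsilon)$ times their own $H^2$ norm, because the multiples of $m$ alone cannot generate them. They are therefore $O(h)$, and
\begin{equation}\label{a}
|a|=[1+o(1)]\,h/D(k_*)\qquad(k_*\ne q).
\end{equation}

Harmonics with $j\ne1,m$ are quadratic in $a$ and $B$, up to $O(\epsilon^3)$. When $m$ exists, substituting them in the equation for $B$ gives three contributions through third order. First, $B^2$ generates $A_{2m}=3q^2B^2/16D(2q)$, which returns the term $-3q^2A_{2m}B/8$. The quartic vertex adds $q^2B^3/8$, for a total of $-\beta B^3$.

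Second, for $m\ge3$ the product $aB$ contributes $\alpha_\pm aB/D(q\pm k_*)$ to $A_{m\pm1}$, and these harmonics return $-\alpha_\pm aA_{m\pm1}$. The quartic vertex adds $(q^2+k_*^2)a^2B/8$, for a total of $-\sigma(k_*)a^2B$.

Third, $a^2$ drives the second harmonic with strength $3k_*^2a^2/16$. For $m=2$ this is the force $f_2a^2$, and any term $a^2B$ is a relative $O(\epsilon)$ correction to it. For $m=3$ it contributes $3k_*^2a^2/16D(2k_*)$ to $A_2$, which returns $-7k_*^2aA_2/8$. With the quartic term $k_*^2a^3/8$, the total is $-f_3a^3$. For $m\ge4$ there is no force through third order.

Writing $w=\delta-\sigma(k_*)a^2$ and using $D(mk_{\rm L})=\delta+[1+o(1)]y$, we arrive at
\begin{equation}\label{amp}
(w+y-\beta B^2)B=[1+o(1)]J+o(\epsilon^3+y|B|),
\end{equation}
where $J=-h$, $f_2a^2$, $f_3a^3$ and $0$ for $m=1$, $2$, $3$ and $m\ge4$, respectively.

It remains to decide when this state is stable. Expand $nf$ in plane waves, and call a wave soft if it lies in a narrow window around $q$ or $-q$. We let the width of the windows tend to zero sufficiently slowly. Then $Q$ is positive definite on the other waves. Eliminating them by a Schur complement reproduces second-order perturbation theory with error $o(\delta)$. The diagonal shift of a soft wave is $-\sigma(k_*)a^2-\sigma(q)B^2$. The two terms of Eq.~\eqref{sigma} come from $T_3$ in second order and $T_4$ in first order.

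Two soft waves have the same quasimomentum only if $pk_*=2q$ for an integer $p$. We then write them as $\kappa\pm pk_{\rm L}/2$, center the windows on $\kappa=0$, and set $d=pk_{\rm L}/2-q$ and $y=cd^2$. Up to a choice of phase, the reduced form is
\begin{equation}\label{M}
\left[w-\sigma(q)B^2\right]\mathbb{I}+\begin{pmatrix}c(\kappa+d)^2&-g\\-g&c(\kappa-d)^2\end{pmatrix},
\end{equation}
with additive errors $o(\delta)$ and relative errors $o(1)$ in $c$ and $g$. For $p=2m$, the waves are coupled through $A_{2m}$, through $T_4$, and through the long-wavelength density wave $e^{i\kappa x}$. In this order,
\begin{equation}
g=\frac{3q^2}{8}A_{2m}-\frac{q^2}{8}B^2+\frac{q^4}{64D(0)}B^2=\tau B^2 .
\end{equation}
For odd $p\ge3$ the coupling is $O(\epsilon^3)$. We set $g=0$ in that case, and also when there is no $p$. For $p=1$ the coupling is of first order, $g=3q^2|a|/8$. In this last case the soft intermediate wave is omitted from $\sigma(k_*)$, which leaves a shift $O(a^2)$.

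The lower eigenvalue of the last matrix in Eq.~\eqref{M} is $c\kappa^2+y-(4c\kappa^2y+g^2)^{1/2}$. Its minimum is $-\Phi(g,y)$, attained at some $|\kappa|\le|d|$. Relative errors $o(1)$ in $g$ and $y$ change $\Phi$ only by a relative $o(1)$. Every stable state therefore satisfies
\begin{equation}\label{stab}
\sigma(q)B^2+\Phi(g,y)\le w+o(\delta),
\end{equation}
and a marginal state satisfies this with equality.

The signs of the coefficients follow from our earlier bounds. The inequality $\alpha^2/D\ge\alpha-D/4$ and Eq.~\eqref{key} give $\sigma(K)\ge-\bar v(K)/2\ge\gamma q^2/2$. Equation~\eqref{pole} gives $\beta\ge zq^2/32$. It also gives $D(2q/3)<q^2/12$, so that $f_3>0$.

We can now treat each case. For $k_*=2q$, Eq.~\eqref{stab} implies $g=O(\delta+\sqrt{\delta y})=o(\epsilon)$. The $a^2$ shift is then negligible, and $\Phi(g,y)=\delta$ gives Eq.~\eqref{half}. For any other $k_*$ without an $m$, Eqs.~\eqref{a} and \eqref{stab} give Eq.~\eqref{back}. For $m\ge4$, Eq.~\eqref{stab} shows that $w-\beta B^2\ge\tau B^2-o(\delta)$. Equation~\eqref{amp} then forces $B=o(\epsilon)$, and Eq.~\eqref{back} follows again.

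For $m\le3$, Eq.~\eqref{stab} says that $w\ge-o(\delta)$ and $|B|\le B_*+o(\epsilon)$, where we take $B_*=0$ if $w<0$. Since $\Phi(g,y)\ge g-y$, we have $w+y\ge[\sigma(q)+\tau]B_*^2\ge3\beta B_*^2$ for $w\ge0$. The left side of Eq.~\eqref{amp} is thus increasing on $[0,B_*]$, and $F$ increases with both of its arguments. We conclude that
\begin{equation}\label{final}
|J|\le F(w,y)+o\big(\epsilon(\delta+y)\big),
\end{equation}
again with equality for a marginal state. For $m=1$ this gives Eq.~\eqref{sub}, because $F(\delta,y)$ is of order $\epsilon(\delta+y)$.

For $m=2,3$, divide Eq.~\eqref{final} by $\epsilon(\delta+y)$. The right side becomes a continuous function of $\sigma(k_*)a^2/\delta\in[0,1]$ and $y/\delta\in[0,\infty]$, which decreases strictly to zero in the first variable. The left side is proportional to $|a|^m$. Changing $|a|$ from $a_c$ by a fixed factor therefore either separates the two sides by a finite amount or violates $w\ge-o(\delta)$. So $|a|\le[1+o(1)]a_c$, with equality for a marginal state.

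We have shown that every stable state has $s\le[1+o(1)]s_c$, and that every marginal state has $s=[1+o(1)]s_c$. By the implicit function theorem, the branch issuing from the uniform gas continues as long as it is strictly stable. As $s\to s_-$, the $H^2$ bound and Eq.~\eqref{GP} provide a subsequence that converges to a stable state. This state must be marginal, or the branch would continue. Hence $[1+o(1)]s_c=s_-\le s_+\le[1+o(1)]s_c$, which is statement iii).

The proof also identifies the instability in the main dip. At $k_{\rm L}=q$, Eq.~\eqref{amp} has a fold at $3\beta B^2=\delta$, which is where a calculation in a single cell at fixed atom number would place the threshold. The infinite gas fails earlier, at $(3\beta+2\beta_0)B^2=\delta$. The critical depth is thereby lowered by the factor $(1+\beta_0/\beta)(1+2\beta_0/3\beta)^{-3/2}<1$. The unstable mode lies near $\kappa=0$ and transfers atoms between distant cells. Instabilities of this kind are familiar in pattern formation with a conserved density \cite{Matthews2000}.

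Some restriction on the density is necessary in statement i). For $q\to\infty$, Eq.~\eqref{Dexact} at $\delta=0$ gives $D(q\pm\sqrt2q)/q^2\to1$, and so $\sigma(\sqrt2q)/q^2\to-1/32$. Take $q$ large, $\delta=0$ and $k_{\rm L}=\sqrt2q$. No harmonic is resonant, so a weakly modulated state exists for small $s$. The reduction above, with $a$ as the small parameter, gives it the lowest eigenvalue $-\sigma a^2+o(a^2)>0$. This state is strictly stable, and remains so for slightly negative $\delta$. Within the single-mode model, a lattice can thus stabilize a sufficiently dense roton-unstable gas.

On the other hand, Eq.~\eqref{contrast} extends to the planar gas of Ref.~\cite{Corson2013b} with perpendicular polarization. There $v$ has the form of Eq.~\eqref{v} with weight proportional to $\sqrt t\,e^{-t/2}$. Equation~\eqref{pole} therefore holds with $z=q^2/4[D(0)-\delta]$. We average $Q[e^{i\mathbf q\cdot\mathbf x}]$ over the direction of $\mathbf q$. The average of $1/(z+|\mathbf q+\mathbf K|^2/q^2)$ is $[(K^2/q^2+z-1)^2+4z]^{-1/2}$. This gives Eq.~\eqref{contrast} for every two-dimensional lattice, with $\gamma=(2+z)/4-(1+z)^2/(8\sqrt z)$ for $z\le1$ and $\gamma=1/4$ for $z\ge1$. This constant increases with $z$ and is positive at $z=1/10$. For $z\ge1/10$, no positive periodic state is stable beyond the roton instability, which proves in that regime the numerical conclusion of Ref.~\cite{Komineas2007}.

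These results concern the single-mode mean-field theory of an infinite gas. They omit the fluctuation energy that stabilizes dipolar supersolids \cite{Blakie2020,Ilg2023}, and the depletion that limits how small $\Delta$ can be made in practice \cite{Boudjemaa2013}. Statement i) holds at finite gap with explicit constants. Statements ii) and iii) require a soft roton, and we have not estimated $\delta_0$ or the size of the corrections to $s_c$.

To summarize, a rotonized q1D dBEC in the stated density range can sustain only a density contrast of order $\Delta$, whatever periodic potential is applied. When the roton is soft, an optical lattice admits at most one stable state, and the depth at which it is lost is given asymptotically by Eqs.~\eqref{back}--\eqref{sub}. The positions of the four dips measure the roton wavelength, and by Eq.~\eqref{minima} their depths measure the roton gap.

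\end{document}
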